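\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ag}{\mathfrak{A}}
\newcommand{\Bg}{\mathfrak{B}}
\newcommand{\Cg}{\mathfrak{C}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hot}{\widehat{\otimes}}
\newcommand{\e}[1]{\langle #1\rangle}

\begin{document}

\title[Deformations of Gray semigroups via the 2-nerve]{Cohomology and first order deformations of Gray semigroups via the 2-nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Elgueta's theorem that a second
cohomology group classifies the first order unitary deformations of a
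$K$-linear Gray semigroup. The main point is to evaluate cochains on the
2-nerve, where the tensor product is strictly associative and strictly
compatible with the face maps. Both coboundaries are then plain alternating
sums, and they commute term by term. No calculus of padding operators is
needed, and the mapping cone that accounts for the pentagonator is replaced
by the zeroth column of the double complex. The resulting complex is
isomorphic to the original one.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main theorem of
Elgueta's work \cite{E1} on the deformations of semigroupal 2-categories.

Informally, such a 2-category carries a tensor product together with three
families of 2-isomorphisms. The first, $\hot$, compares tensoring with
composing. The second, $\widehat a$, expresses the naturality of the
associator. The third, $\pi$, fills the pentagon. Gray semigroups are the
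semistrict case, in which only $\hot$ may be nontrivial. A first order unitary
deformation of a $K$-linear Gray semigroup $\Cg$ perturbs all three families
over $K[\epsilon]/(\epsilon^2)$. Elgueta's theorem identifies the equivalence
classes of these deformations with the second cohomology group of an explicit
complex $X^\bullet_{unit}(\Cg)$.

One dimension lower, the corresponding theory is due to Crane and Yetter
\cite{CY}, \cite{Y} and to Davydov \cite{D}. Following Crane and Yetter,
Elgueta evaluates cochains on strings of composable 1-morphisms. The terms of
a coboundary then have different sources and targets, and each must be
``padded'' with structural 2-isomorphisms, under the control of a coherence
theorem. This gives a double complex resembling that of Gerstenhaber and
Schack \cite{GS}, whose commutativity is proved by comparing two nine-term
expressions. The pentagonator has a complex of its own, which is attached to
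the first column by a mapping cone after two further computations. Finally,
the axioms for deformations and for equivalences are written in components
and expanded in $\epsilon$. In the later paper \cite{E2}, the paddings for a
single pseudofunctor are explained by means of another coherence theorem,
based on the permutohedra. We know of no proof of the classification other
than the one in \cite{E1}.

Most of this work can be avoided by enlarging the domain of the cochains. We
replace a string of $m$ composable 1-morphisms by an $m$-simplex of the
2-nerve of Lack and Paoli \cite{LP}, that is, by a string together with a
coherent choice of composites. This does not change the modules of cochains.
But simplices are pseudofunctors, and the composition of pseudofunctors is
strictly associative, so the simplices of $\Cg$ form a simplicial semigroup in
the strict sense. The double complex is then built as for any simplicial
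semigroup, with the simplicial coboundary in one direction and Hochschild's in
the other. The pentagonator needs no separate treatment, since it is a cochain
on $0$-simplices. If $n$ is the number of tensor factors, the data
$(\hot,\widehat a,\pi)$ of a deformation and $(\widehat\psi,\omega)$ of an
equivalence occupy two consecutive diagonals:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
 & m=0 & m=1 & m=2\\ \hline
n=4 & \pi & & \\ \hline
n=3 & \omega & \widehat a & \\ \hline
n=2 & & \widehat\psi & \hot\\ \hline
\end{array}
\]
To find the equations they satisfy, we linearize the definitions of
pseudofunctor, transformation and modification once, and apply the result to
both diagonals.

Several ingredients are known. The 2-nerve and its comparison with strings
(Lemma~\ref{strict}) are in \cite{LP}, and related nerves are used in
\cite{CCG} to deloop braided monoidal categories. Treating deformation
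cochains as a cosimplicial family of endomorphisms is the point of view of
\cite{D} and \cite{BD}. Taking coefficients on the long edge of a simplex is
familiar from Baues--Wirsching cohomology \cite{BW}. Parts (i) and (ii) of
Lemma~\ref{linear} are versions of results in \cite{Y} and \cite[\S 6]{E1}.
Our contribution is to use the multiplication of simplices to obtain the whole
deformation complex at once. Apart from the elementary rules for composing
pseudofunctors and their transformations, everything we use is proved below.

The paper is organized as follows. Section 2 fixes the definitions, which are
those of \cite{E1}. Section 3 describes the 2-nerve of a Gray semigroup. In
Section 4 we construct the double complex and identify its total complex with
$X^\bullet_{unit}(\Cg)$. The classification theorem is proved in Section 5.

\section{Gray semigroups and their deformations}

\subsection{}
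Throughout, $K$ is a commutative ring with unit, and 2-categories are strict
and small relative to a fixed universe. We write $\circ$ for horizontal and
$\cdot$ for vertical composition, $\id$ for identity 1-morphisms, $1$ for
identity 2-morphisms, and $\End(f)$ for the set of 2-morphisms
$f\Rightarrow f$.

A {\sl unitary pseudofunctor} $F:\Ag\to\Bg$ consists of a map on objects,
functors between the hom-categories with $F(\id)=\id$, and natural
2-isomorphisms $\widehat F(f,g):Ff\circ Fg\Rightarrow F(f\circ g)$ such that
\begin{gather}
\widehat F(f,g\circ h)\cdot(1\circ\widehat F(g,h))
=\widehat F(f\circ g,h)\cdot(\widehat F(f,g)\circ 1),\tag{F1}\\
\widehat F(\id,f)=1=\widehat F(f,\id).\tag{F2}
\end{gather}
They are composed by the rule
\begin{equation}\label{compF}
\widehat{GF}(f,g)=G(\widehat F(f,g))\cdot\widehat G(Ff,Fg).
\end{equation}
In this way 2-categories and unitary pseudofunctors form a category, whose
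finite products are the cartesian ones.

By an {\sl icon} $\xi:F\Rightarrow G$ between unitary pseudofunctors we mean a
pseudonatural transformation whose 1-morphism components are identities (up to
direction, an invertible icon in the sense of \cite{LP}). Thus $F$ and $G$
agree on objects, and $\xi$ is given by natural 2-isomorphisms
$\widehat\xi(f):Gf\Rightarrow Ff$ such that
\begin{gather}
\widehat\xi(f\circ g)\cdot\widehat G(f,g)
=\widehat F(f,g)\cdot(\widehat\xi(f)\circ\widehat\xi(g)),\tag{I1}\\
\widehat\xi(\id)=1.\tag{I2}
\end{gather}
For icons $\xi,\zeta$ and a unitary pseudofunctor $H$, the usual composition
rules become
\begin{equation}\label{compI}
\widehat{\zeta\cdot\xi}(f)=\widehat\xi(f)\cdot\widehat\zeta(f),\qquad
\widehat{\xi H}(f)=\widehat\xi(Hf),\qquad
\widehat{H\xi}(f)=H(\widehat\xi(f)).
\end{equation}
The two factors $\widehat H^{\pm1}$ present in the general form of the last
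rule are identities by (F2). A {\sl modification} $\xi\Rrightarrow\zeta$
between icons $F\Rightarrow G$ is a family $\nn_X\in\End(\id_{FX})$ such that,
for all $f:X\to Y$,
\begin{equation}
\widehat\zeta(f)\cdot(1\circ\nn_X)=(\nn_Y\circ 1)\cdot\widehat\xi(f).\tag{M}
\end{equation}

\subsection{}
We recall the following notions from \cite{GPS} and \cite[\S 4]{E1}. A
{\sl semigroupal structure} on a 2-category $\Cg$ consists of a pseudofunctor
$\otimes:\Cg^2\to\Cg$, a pseudonatural isomorphism
$a:\otimes(\id\times\otimes)\Rightarrow\otimes(\otimes\times\id)$ and an
invertible modification
\begin{equation}\label{pi}
\pi:(a\otimes1)\cdot a_{1,23,4}\cdot(1\otimes a)\Rrightarrow
a_{12,3,4}\cdot a_{1,2,34},
\end{equation}
subject to one axiom. Here $a_{1,23,4}=a(\id\times\otimes\times\id)$,
$1\otimes a=\otimes(1\times a)$, and so on. Given a second structure
$(\otimes',a',\pi')$, a {\sl semigroupal structure on the identity}
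$(\Cg,\otimes,a,\pi)\to(\Cg,\otimes',a',\pi')$ consists of a pseudonatural
isomorphism $\psi:\otimes'\Rightarrow\otimes$ and an invertible modification
\begin{equation}\label{omega}
\omega:a\cdot\psi_{1,23}\cdot(1\otimes'\psi)\Rrightarrow
\psi_{12,3}\cdot(\psi\otimes'1)\cdot a',
\end{equation}
again subject to one axiom.

Each of these axioms (SBA and SPA in \cite{E1}) equates two pastings, whose
edges are tensor products of identities and components of $a,a',\psi$. We only
need the case where $\otimes,\otimes'$ are unitary and $a,a',\psi$ are icons.
Then every edge is an identity. By (F2) and (I2), so is every face coming from
$\hot,\hot',\widehat a,\widehat a'$ or $\widehat\psi$. Writing $XY$ for
$X\otimes Y$, the two axioms are therefore
\begin{multline}\label{K5}
\pi_{XY,Z,U,V}\cdot\pi_{X,Y,ZU,V}\cdot(\pi_{X,Y,Z,U}\otimes1)\\
=\pi_{X,Y,Z,UV}\cdot\pi_{X,YZ,U,V}\cdot(1\otimes\pi_{Y,Z,U,V}),
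\end{multline}
\begin{multline}\label{SPA}
\omega_{XY,Z,U}\cdot\omega_{X,Y,ZU}\cdot\pi_{X,Y,Z,U}\\
=\pi'_{X,Y,Z,U}\cdot(\omega_{X,Y,Z}\otimes'1)\cdot\omega_{X,YZ,U}
\cdot(1\otimes'\omega_{Y,Z,U}).
\end{multline}

\subsection{}
A 2-category is $K$-{\sl linear} if the 2-morphisms between any two parallel
1-morphisms form a $K$-module and both compositions are bilinear. A $K$-linear
{\sl Gray semigroup} is a $K$-linear 2-category $\Cg$ with a unitary
pseudofunctor $\otimes:\Cg^2\to\Cg$, linear in each variable on 2-morphisms,
such that
\begin{equation}\label{assoc}
\otimes(\id\times\otimes)=\otimes(\otimes\times\id)
\quad\text{as pseudofunctors.}
\end{equation}
Its associator and pentagonator are identities. One also requires $\otimes$ to
be cubical, meaning that $\hot((f',g'),(f,g))=1$ if $g'$ or $f$ is an
identity, but we will not use this.

From now on we fix a $K$-linear Gray semigroup $(\Cg,\otimes)$. By
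\eqref{assoc}, for each $n\geq1$ all bracketings define the same unitary
pseudofunctor $T=T_n:\Cg^n\to\Cg$. Let $\Cg_\epsilon$ be obtained from $\Cg$
by tensoring the modules of 2-morphisms with $K[\epsilon]/(\epsilon^2)$ and
extending $\cdot$, $\circ$ and $\otimes$ bilinearly.

\begin{defn}[{\cite[\S\S 5, 8]{E1}}]
A {\sl first order unitary deformation} of $\Cg$ is a semigroupal structure on
$\Cg_\epsilon$ which reduces to the given one modulo $\epsilon$, whose tensor
product is unitary and agrees with $\otimes$ on objects, 1-morphisms and
2-morphisms, and whose associator is an icon. Two deformations are
{\sl equivalent} if the identity of $\Cg_\epsilon$ has a semigroupal structure
$(\psi,\omega)$ from the first to the second such that $\psi$ is an icon and
all $\widehat\psi(f,g)$ and $\omega_{X,Y,Z}$ are identities modulo $\epsilon$.
\end{defn}

\section{The 2-nerve of a Gray semigroup}

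\subsection{}
Let $m\geq0$. An $m$-{\sl simplex} $x$ of a 2-category $\Ag$ is a unitary
pseudofunctor from the category $0\leftarrow1\leftarrow\cdots\leftarrow m$ to
$\Ag$. It consists of objects $x_i$, 1-morphisms $x_{ij}:x_j\to x_i$ and
2-isomorphisms $x_{ijk}:x_{ij}\circ x_{jk}\Rightarrow x_{ik}$, for
$i\leq j\leq k$, such that $x_{ii}=\id$, $x_{iij}=x_{ijj}=1$ and
\begin{equation}\label{tetra}
x_{ijl}\cdot(1\circ x_{jkl})=x_{ikl}\cdot(x_{ijk}\circ1).
\end{equation}
A {\sl morphism} $\tau:x\to y$ between simplices with the same vertices is a
family of 2-morphisms $\tau_{ij}:x_{ij}\Rightarrow y_{ij}$, not necessarily
invertible, such that $\tau_{ii}=1$ and
\begin{equation}\label{mor}
\tau_{ik}\cdot x_{ijk}=y_{ijk}\cdot(\tau_{ij}\circ\tau_{jk}).
\end{equation}
This defines categories $N_m\Ag$, and deleting the vertex $i$ defines functors
$d_i:N_{m+1}\Ag\to N_m\Ag$.

The {\sl spine} of $x$ is the string $(x_{01},\ldots,x_{m-1,m})$, or the
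object $x_0$ if $m=0$. We call $x$ {\sl strict} if all $x_{ijk}$ are
identities. Through their spines, strict simplices are the same as strings of
composable 1-morphisms. By \eqref{mor}, the morphisms between them are the
same as strings of 2-morphisms. Let $\bar x$ denote the strict simplex with
the same spine as $x$.

\begin{lem}\label{strict}
The formulas $\kappa_{ii}=1$ and
$\kappa_{ik}=x_{i,i+1,k}\cdot(1\circ\kappa_{i+1,k})$, for $i<k$, define an
isomorphism $\kappa:\bar x\to x$. Hence the inclusion of the full subcategory
of strict simplices in $N_m\Ag$ is an equivalence.
\end{lem}

\begin{proof}
We must show that $x_{ijk}\cdot(\kappa_{ij}\circ\kappa_{jk})=\kappa_{ik}$.
This is clear if $j=i$. If $j>i$, then \eqref{tetra} and induction on $j-i$
give
\begin{align*}
x_{ijk}\cdot(\kappa_{ij}\circ\kappa_{jk})
&=x_{i,i+1,k}\cdot(1\circ x_{i+1,j,k})\cdot
(1\circ\kappa_{i+1,j}\circ\kappa_{jk})\\
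&=x_{i,i+1,k}\cdot(1\circ\kappa_{i+1,k})=\kappa_{ik}.\qedhere
\end{align*}
\end{proof}

\subsection{}
A simplex of $\Cg^n$ is an $n$-tuple of simplices of $\Cg$. For
$x,y\in N_m\Cg$, let $xy\in N_m\Cg$ be the composite of the pseudofunctors
$(x,y)$ and $\otimes$. By \eqref{compF},
\begin{equation}\label{prod}
(xy)_{ij}=x_{ij}\otimes y_{ij},\qquad
(xy)_{ijk}=(x_{ijk}\otimes y_{ijk})\cdot\hot,
\end{equation}
where we omit the arguments of $\hot$. Since $\hot$ is natural, this product
is a functor, acting on morphisms by
$(\tau\tau')_{ij}=\tau_{ij}\otimes\tau'_{ij}$. From \eqref{assoc} and the
associativity of the composition of pseudofunctors we get the equalities
\begin{equation}\label{semigroup}
(xy)z=x(yz),\qquad d_i(xy)=(d_ix)(d_iy).
\end{equation}
In particular, $Tx=x^1\cdots x^n$ for $x=(x^1,\ldots,x^n)$. A product of
strict simplices need not be strict, which is why we work with all simplices.

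\subsection{}
Let $x$ be a simplex of $\Cg$ and $i\leq j\leq k$. For $\rho\in\End(x_{ij})$
and $\sigma\in\End(x_{jk})$, put
\[
\rho*\sigma=x_{ijk}\cdot(\rho\circ\sigma)\cdot x_{ijk}^{-1}\in\End(x_{ik}).
\]
This product is bilinear, it satisfies $1*1=1$, and the identities of the
edges $x_{ii}$ are units for it. It can be computed in any face of $x$
containing $i,j,k$.

\begin{lem}\label{star}
\begin{enumerate}
\item[(i)] The product $*$ is associative.
\item[(ii)] We have
$(\rho\otimes\rho')*(\sigma\otimes\sigma')=(\rho*\sigma)\otimes(\rho'*\sigma')$,
where the three products $*$ are taken in $xy$, $x$ and $y$ respectively.
\item[(iii)] If $\tau:x\to y$ is a morphism with
$\tau_{ij}\cdot\rho=\rho'\cdot\tau_{ij}$ and
$\tau_{jk}\cdot\sigma=\sigma'\cdot\tau_{jk}$, then
$\tau_{ik}\cdot(\rho*\sigma)=(\rho'*\sigma')\cdot\tau_{ik}$.
\end{enumerate}
\end{lem}

\begin{proof}
The two bracketings of $\rho*\sigma*\theta$ are the conjugates of
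$\rho\circ\sigma\circ\theta$ by the two sides of \eqref{tetra}, which proves
(i). By naturality, conjugation by $\hot$ takes
$(\rho\otimes\rho')\circ(\sigma\otimes\sigma')$ to
$(\rho\circ\sigma)\otimes(\rho'\circ\sigma')$. Conjugating further by
$x_{ijk}\otimes y_{ijk}$ gives (ii), in view of \eqref{prod}. By \eqref{mor},
both sides of (iii) are equal to
$y_{ijk}\cdot((\tau_{ij}\cdot\rho)\circ(\tau_{jk}\cdot\sigma))\cdot x_{ijk}^{-1}$.
\end{proof}

\section{Cohomology of a Gray semigroup}

\subsection{}
For $m\geq0$ and $n\geq1$, let $A^{m,n}$ be the $K$-module of families
\[
\phi(x)\in\End((Tx)_{0m}),\qquad x=(x^1,\ldots,x^n)\in(N_m\Cg)^n,
\]
which are natural in $x$. This means that
$\phi(y)\cdot T(\tau_{0m})=T(\tau_{0m})\cdot\phi(x)$ for all $\tau:x\to y$, a
condition which is empty if $m=0$. By Lemma~\ref{strict}, a natural family on
the strict simplices extends uniquely to all simplices. So we may also regard
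a cochain as a natural family of endomorphisms of
$T(f_1\circ\cdots\circ f_m)$, indexed by the strings of $\Cg^n$.

A cochain is {\sl special} if it vanishes on every simplex whose spine
contains an identity 1-morphism of $\Cg^n$. By Lemma~\ref{strict}, it is enough
to test this on strict simplices. The special cochains form a submodule
$A^{m,n}_s$, and $A_s^{0,n}=A^{0,n}$.

Define $\partial_i:A^{m,n}\to A^{m+1,n}$ and $\Delta_j:A^{m,n}\to A^{m,n+1}$
by
\begin{align*}
(\partial_i\phi)(x)&=\begin{cases}
1*\phi(d_0x)& i=0,\\
\phi(d_ix)& 1\leq i\leq m,\\
\phi(d_{m+1}x)*1& i=m+1,
\end{cases}\\
(\Delta_j\phi)(x^0,\ldots,x^n)&=\begin{cases}
1\otimes\phi(x^1,\ldots,x^n)& j=0,\\
\phi(x^0,\ldots,x^{j-1}x^j,\ldots,x^n)& 1\leq j\leq n,\\
\phi(x^0,\ldots,x^{n-1})\otimes1& j=n+1,
\end{cases}
\end{align*}
where $*$ is taken in $Tx$. These families are natural, by
Lemma~\ref{star}(iii) and because faces and products are functors. Put
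\[
\delta_h=\sum_{i=0}^{m+1}(-1)^i\partial_i,\qquad
\delta_v=\sum_{j=0}^{n+1}(-1)^j\Delta_j.
\]

\begin{prop}
We have $\delta_h^2=0$, $\delta_v^2=0$ and
$\delta_h\delta_v=\delta_v\delta_h$. Both coboundaries preserve special
cochains.
\end{prop}

\begin{proof}
By Lemma~\ref{star}(i), $(\partial_k\partial_i\phi)(x)=1*\phi(d_id_kx)*1$.
Here the identities are those of $(Tx)_{0r}$ and $(Tx)_{s,m+2}$, where $r$ and
$s$ are the first and last remaining vertices. This depends only on the pair
of deleted vertices. Each pair occurs twice in $\delta_h^2$, with opposite
signs, so $\delta_h^2=0$. Likewise
$\Delta_k\Delta_j=\Delta_j\Delta_{k-1}$ for $j<k$, because the products of
simplices and of 2-morphisms are associative and $1\otimes1=1$. Hence
$\delta_v^2=0$.

Next, $\partial_i\Delta_j=\Delta_j\partial_i$ for all $i,j$. If
$1\leq i\leq m$ or $1\leq j\leq n$, both sides are the same expression, by
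\eqref{semigroup}. The four remaining cases are
\begin{align*}
1*(1\otimes\rho)&=1\otimes(1*\rho),&
1*(\rho\otimes1)&=(1*\rho)\otimes1,\\
(1\otimes\rho)*1&=1\otimes(\rho*1),&
(\rho\otimes1)*1&=(\rho*1)\otimes1,
\end{align*}
where $\rho$ is a value of $\phi$. They are instances of
Lemma~\ref{star}(ii).

Finally, let $\phi$ be special. Each $\Delta_j\phi$ is special because
$\id\otimes\id=\id$. Let $x$ be a strict $(m+1)$-simplex with
$x_{r,r+1}=\id$. For $i\neq r,r+1$ this edge lies in the spine of $d_ix$, so
$(\partial_i\phi)(x)=0$. Moreover $d_rx=d_{r+1}x$, and
$(\partial_r\phi)(x)=\phi(d_rx)=(\partial_{r+1}\phi)(x)$; when $r=0$ or $r=m$
this uses (F2) for $T$. Thus $(\delta_h\phi)(x)=0$.
\end{proof}

We therefore have a total complex
\[
C^q=\bigoplus_{\substack{m+n=q+2\\ m\geq0,\ n\geq2}}A_s^{m,n}\quad(q\geq1),
\qquad D=(-1)^{n-1}\delta_h+\delta_v\ \text{ on }A_s^{m,n}.
\]

\subsection{}
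To see that this is the complex of Elgueta's theorem, we recall the definition
of the latter \cite[\S\S 8, 9]{E1}. For $m,n\geq1$, the module $X^{m-1,n-1}$
consists of the natural families
\[
\Phi(f_1,\ldots,f_m):Tf_1\circ\cdots\circ Tf_m\Rightarrow
T(f_1\circ\cdots\circ f_m)
\]
indexed by the strings of $\Cg^n$. The submodule $X_s^{m-1,n-1}$ consists of
those which vanish when some $f_i$ is an identity. A 2-isomorphism is
{\sl canonical} if it is formally built from identities and instances of
$\hot^{\pm1}$ by means of $\cdot$, $\circ$ and $\otimes$. To {\sl pad} a
2-morphism is to compose it on both sides with canonical 2-isomorphisms so as
to give it a prescribed source and target. Any such choice may be used (see
Remark~\ref{padding}). The horizontal and vertical coboundaries of $\Phi$ are
the alternating sums of the paddings of, respectively,
\begin{gather}
1\circ\Phi(f_2,\ldots,f_{m+1}),\quad
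\Phi(\ldots,f_i\circ f_{i+1},\ldots),\quad
\Phi(f_1,\ldots,f_m)\circ1,\label{Eh}\\
1\otimes\Phi(f^1,\ldots,f^n),\quad
\Phi(\ldots,f^{j-1}\otimes f^j,\ldots),\quad
\Phi(f^0,\ldots,f^{n-1})\otimes1,\label{Ev}
\end{gather}
where $1\leq i\leq m$ and $1\leq j\leq n$. In \eqref{Ev} the argument is
written as a tuple of strings of $\Cg$, and strings are tensored termwise.

In addition, $\widetilde X^{n-1}_{pent}$ is our $A^{0,n}$, and its coboundary
$\delta_{pent}$ is our $\delta_v$. A map
$\varphi:\widetilde X_{pent}^{n-1}\to X^{0,n-1}$ is defined by
$\varphi(\nn)(f)=\nn_Y\circ1_{Tf}-1_{Tf}\circ\nn_X$, for $f:X\to Y$ in
$\Cg^n$. Then
\[
X^q_{unit}(\Cg)=\widetilde X^{q+1}_{pent}\oplus
\bigoplus_{\substack{m+n=q\\ m\geq0,\ n\geq1}}X_s^{m,n}\qquad(q\geq1).
\]
The coboundary $\delta_{unit}$ is $\varphi-\delta_{pent}$ on the first summand
and $(-1)^n\delta_h+\delta_v$ on $X_s^{m,n}$. Its cohomology is denoted by
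$H^\bullet_{unit}(\Cg)$.

\begin{prop}\label{comparison}
There are isomorphisms $C^q\cong X^q_{unit}(\Cg)$, for all $q\geq1$, which
take $D$ to $\delta_{unit}$.
\end{prop}

\begin{proof}
Let $m\geq1$. For a strict $m$-simplex $x$ of $\Cg^n$, let $\gamma(x)$ be the
component $\kappa_{0m}$ of $\kappa:\overline{Tx}\to Tx$. By \eqref{prod}, it
is canonical and natural in $x$. So $\phi^\sharp(x)=\phi(x)\cdot\gamma(x)$
defines an isomorphism $A_s^{m,n}\to X_s^{m-1,n-1}$.

We claim that $(\partial_i\phi)^\sharp$ and $(\Delta_j\phi)^\sharp$ are
paddings of the corresponding terms of \eqref{Eh} and \eqref{Ev} for
$\Phi=\phi^\sharp$. They have the required source and target. For
$\partial_i$, $\Delta_0$ and $\Delta_{n+1}$ the claim can be read off from the
definitions, since on a strict argument $\phi$ is only evaluated on strict
simplices, and the 2-isomorphisms defining $*$ are canonical. For
$1\leq j\leq n$, the naturality of $\phi$ with respect to
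$\kappa:\overline{x^{j-1}x^j}\to x^{j-1}x^j$ shows that
$\phi(\ldots,x^{j-1}x^j,\ldots)$ is the conjugate of
$\phi(\ldots,\overline{x^{j-1}x^j},\ldots)$ by the canonical 2-isomorphism
$1\otimes\kappa_{0m}\otimes1$. As $\overline{x^{j-1}x^j}$ is the termwise
tensor product of the two strings, the claim follows. Thus $\sharp$ commutes
with $\delta_h$ and $\delta_v$, and the signs in $D$ and $\delta_{unit}$
agree.

For $\phi\in A^{0,n}$ put $\phi^\sharp=(-1)^n\phi$. Since
$\varphi=-\delta_h$, and $\gamma=1$ when $m=1$, we get
$\delta_{unit}(\phi^\sharp)=(-1)^{n+1}(\delta_h\phi+\delta_v\phi)=(D\phi)^\sharp$.
\end{proof}

\begin{rem}\label{padding}
The proof exhibits one padding of each term. For completeness, we check that
there is no other, so that the definition recalled above is unambiguous. Fix
strict simplices $x^1,\ldots,x^n$. Let $E$ be a formal expression which
combines, by $\circ$ and $\otimes$, the spine edges of $x^r,\ldots,x^s$
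between the vertices $i$ and $k$, and put $z=x^r\cdots x^s$. Define
$c_E:E\Rightarrow z_{ik}$ by $c_E=1$ for a single edge,
$c_{E\otimes E'}=c_E\otimes c_{E'}$, and
$c_{E\circ E'}=z_{ijk}\cdot(c_E\circ c_{E'})$ for a composition at the vertex
$j$. By \eqref{tetra} and \eqref{assoc}, reassociating $\circ$ or $\otimes$
does not change $c_E$. If $\beta:E\Rightarrow E'$ is an instance of $\hot$,
then $c_{E'}\cdot\beta=c_E$, by \eqref{prod} and the naturality of $\hot$.
This property is stable under inverses, $\cdot$, $\circ$ and $\otimes$. So
every canonical 2-isomorphism $E\Rightarrow E'$ equals $c_{E'}^{-1}\cdot c_E$.
\end{rem}

\section{Cohomological classification of the unitary deformations}

\subsection{}
For a 2-endomorphism $\rho$ of $\Cg$, write $\e\rho=1+\epsilon\rho$. A
2-morphism of $\Cg_\epsilon$ which reduces to a 2-isomorphism $\theta$ is
invertible, and it equals $\e\rho\cdot\theta$ for a unique $\rho$. Since
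$\epsilon^2=0$,
\begin{equation}\label{rules}
\begin{gathered}
\e\rho\cdot\e\sigma=\e{\rho+\sigma},\qquad
\e\rho\otimes\e\sigma=\e{\rho\otimes1+1\otimes\sigma},\\
y_{ijk}\cdot(\e\rho\circ\e\sigma)=\e{\rho*1+1*\sigma}\cdot y_{ijk},
\end{gathered}
\end{equation}
where $y$ is any simplex of $\Cg$.

Consider families $t(f,g)\in\End(T(f\circ g))$, $\alpha(f)\in\End(Tf)$ and
$p(X)\in\End(\id_{TX})$, indexed by the composable pairs, the 1-morphisms and
the objects of $\Cg^n$. Let $T[t]:\Cg_\epsilon^n\to\Cg_\epsilon$ denote the
data obtained from $T$ on replacing $\widehat T$ by $\e t\cdot\widehat T$.

\begin{lem}\label{linear}
\begin{enumerate}
\item[(i)] $T[t]$ is a unitary pseudofunctor if and only if $t\in A_s^{2,n}$
and $\delta_ht=0$.
\item[(ii)] Given two such pseudofunctors, $\e\alpha$ is an icon
$T[t]\Rightarrow T[t']$ if and only if $\alpha\in A_s^{1,n}$ and
$\delta_h\alpha=t'-t$.
\item[(iii)] Given two such icons, $\e p$ is a modification
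$\e\alpha\Rrightarrow\e{\alpha'}$ if and only if $\delta_hp=\alpha-\alpha'$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\widehat T$ is natural and invertible, the naturality conditions say
that $t$ and $\alpha$ are cochains. Conditions (F2) and (I2) say that they are
special. Let $x$ be a strict simplex of $\Cg^n$ of dimension $3$, $2$ or $1$,
and let $y=Tx$, so that $y_{ijk}=\widehat T(x_{ij},x_{jk})$. By \eqref{rules},
conditions (F1), (I1) and (M) at the spine of $x$ read, respectively,
\begin{align*}
\e{\partial_2t+\partial_0t}\cdot y_{013}\cdot(1\circ y_{123})
&=\e{\partial_1t+\partial_3t}\cdot y_{023}\cdot(y_{012}\circ1),\\
\e{\partial_1\alpha+t'}\cdot y_{012}
&=\e{t+\partial_2\alpha+\partial_0\alpha}\cdot y_{012},\\
\e{\alpha'+\partial_0p}&=\e{\partial_1p+\alpha},
\end{align*}
with all cochains evaluated at $x$. It remains to cancel the invertible
factors, using \eqref{tetra} in the first line.
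\end{proof}

Composition with a deformed tensor product produces the maps $\Delta_j$.

\begin{lem}\label{chain}
Let $\otimes'=T_2[t]$ be a unitary pseudofunctor.
\begin{enumerate}
\item[(i)] We have $\otimes'(\id\times\otimes')=T_3[\Delta_0t+\Delta_2t]$ and
$\otimes'(\otimes'\times\id)=T_3[\Delta_1t+\Delta_3t]$.
\item[(ii)] Let $\xi=\e\alpha$ be an icon as in Lemma~\ref{linear}(ii). Then
$1\otimes'\xi=\e{\Delta_0\alpha}$ and $\xi\otimes'1=\e{\Delta_{n+1}\alpha}$,
and substituting $\otimes'$ in the $j$th variable of $\xi$ gives
$\e{\Delta_j\alpha}$. Vertical composition of such icons adds their cochains.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(x,y,z)$ be a strict 2-simplex of $\Cg^3$, and consider
$\kappa:\overline{xy}\to xy$, whose component $\kappa_{02}$ is an instance of
$\hot$. By \eqref{compF}, the structural 2-isomorphism of
$\otimes'(\otimes'\times\id)$ at $(x,y,z)$ is
\[
\big((\e{t(x,y)}\cdot\kappa_{02})\otimes1\big)\cdot
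\e{t(\overline{xy},z)}\cdot\hot
=\e{t(x,y)\otimes1+t(xy,z)}\cdot(\kappa_{02}\otimes1)\cdot\hot,
\]
where we used the naturality of $t$ with respect to $\kappa$. The right-hand
side is $\e{\Delta_3t+\Delta_1t}\cdot\widehat T_3$. For the other bracketing,
the same computation with $\kappa:\overline{yz}\to yz$ gives
$1\otimes t(y,z)+t(x,yz)$. Part (ii) follows directly from \eqref{compI} and
\eqref{rules}.
\end{proof}

\subsection{}
We can now prove the main theorem of \cite{E1}.

\begin{thm}[Elgueta]\label{main}
Let $(\Cg,\otimes)$ be a $K$-linear Gray semigroup. Its first order unitary
deformations correspond bijectively to the 2-cocycles of
$X^\bullet_{unit}(\Cg)$, and two deformations are equivalent exactly when
their cocycles are cohomologous. Hence $H^2_{unit}(\Cg)$ classifies these
deformations up to equivalence.
\end{thm}

\begin{proof}
By Proposition~\ref{comparison} we may work with $C^\bullet$. The data of a
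deformation are $T_2[t]$, $\widehat a=\e\alpha$ and $\pi=\e p$, for unique
families $t,\alpha,p$ indexed by the composable pairs of $\Cg^2$, the
1-morphisms of $\Cg^3$ and the objects of $\Cg^4$. Every iterated composite of
deformed tensor products reduces to some $T_n$ modulo $\epsilon$ and has the
same hom-functors, so it has the form $T_n[\,\cdot\,]$. We can therefore apply
Lemmas~\ref{linear} and \ref{chain} to the four requirements in turn.
\begin{enumerate}
\item $T_2[t]$ is a unitary pseudofunctor if and only if $t\in A_s^{2,2}$ and
$\delta_ht=0$.
\item $a$ is an icon between the two threefold products if and only if
$\alpha\in A_s^{1,3}$ and
\[
\delta_h\alpha=(\Delta_1+\Delta_3)t-(\Delta_0+\Delta_2)t=-\delta_vt.
\]
\item $\pi$ is a modification \eqref{pi} if and only if
\[
\delta_hp=(\Delta_4+\Delta_2+\Delta_0)\alpha-(\Delta_1+\Delta_3)\alpha
=\delta_v\alpha.
\]
\item By \eqref{rules}, axiom \eqref{K5} says that
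$(\Delta_1+\Delta_3+\Delta_5)p=(\Delta_4+\Delta_2+\Delta_0)p$, that is,
$\delta_vp=0$.
\end{enumerate}
Together, these say that $(t,\alpha,p)$ lies in
$C^2=A_s^{2,2}\oplus A_s^{1,3}\oplus A^{0,4}$ and that
\[
D(t,\alpha,p)=(-\delta_ht,\ \delta_vt+\delta_h\alpha,\
\delta_v\alpha-\delta_hp,\ \delta_vp)=0.
\]

Now let $(t,\alpha,p)$ and $(t',\alpha',p')$ be two cocycles. The data of an
equivalence from the first deformation to the second are $\widehat\psi=\e b$
and $\omega=\e{-w}$, for unique families $b,w$ indexed by the 1-morphisms of
$\Cg^2$ and the objects of $\Cg^3$. The same lemmas give the following.
\begin{enumerate}
\item $\psi$ is an icon $T_2[t']\Rightarrow T_2[t]$ if and only if
$b\in A_s^{1,2}$ and $\delta_hb=t-t'$.
\item $\omega$ is a modification \eqref{omega} if and only if
\[
-\delta_hw=(\alpha+\Delta_2b+\Delta_0b)-(\Delta_1b+\Delta_3b+\alpha')
=\alpha-\alpha'+\delta_vb.
\]
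\item By \eqref{rules}, axiom \eqref{SPA} says that
\[
p-(\Delta_1+\Delta_3)w=p'-(\Delta_4+\Delta_2+\Delta_0)w,
\]
that is, $p'-p=\delta_vw$.
\end{enumerate}
Together, these say that $(b,w)$ lies in $C^1=A_s^{1,2}\oplus A^{0,3}$ and
that
\[
(t',\alpha',p')-(t,\alpha,p)
=(-\delta_hb,\ \delta_vb+\delta_hw,\ \delta_vw)=D(b,w).\qedhere
\]
\end{proof}

\section{Concluding remarks}

We end with three comments on the scope of the argument.

\begin{description}
\item[1] The cubical condition was never used. Theorem~\ref{main} therefore
holds for every unitary bilinear tensor product satisfying \eqref{assoc}.

\item[2] The proof matches deformations with cocycles, and equivalences with
1-cochains, component by component. For a Gray semigroup, the partial
classifications of \cite[\S\S 7, 8]{E1} follow by setting components equal to
zero. For instance, $p=w=0$ leaves the total complex of the columns $m\geq1$,
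which governs the tensor product together with the associator. Taking
$t=\alpha=b=0$ leaves the complex
$\ker(\delta_h:A^{0,\bullet}\to A^{1,\bullet})$, which governs the
pentagonator alone.

\item[3] In \cite[\S 7]{E1}, the deformations of the pentagonator alone are
also classified for semigroupal 2-categories with a nontrivial associator.
That result is not needed for the main theorem and has not been reproved here.
Non-unitary deformations and higher order obstructions are likewise outside
the scope of Theorem~\ref{main}.
\end{description}

\end{document}
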